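\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\title{All G\"odel Type Solutions of Quadratic Gravity\\ in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all stationary G\"odel type metrics with constant $g_{00}$ which solve three dimensional gravity with arbitrary Einstein, cosmological, Chern-Simons, $R^2$ and $R_{\mu\nu}R^{\mu\nu}$ terms. Nothing is assumed about the twist of the Killing vector or the curvature of the two dimensional background. When the $R_{\mu\nu}R^{\mu\nu}$ term is present, the field equations force both to be constant unless the ratio of the quadratic couplings takes one of six values. In particular every such solution of new massive gravity and of general massive gravity is locally homogeneous. Inhomogeneous solutions occur at each of the six ratios, and we find all of them. Spacelike Killing vectors of constant norm add a seventh ratio. We also prove that the non-Einstein G\"odel type solutions of topologically massive gravity have unique G\"odel type corrections to all orders in any higher curvature expansion.
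\end{abstract}

\section{Introduction}

A three dimensional spacetime with a Killing vector of constant nonzero norm has locally the metric
\begin{equation}\label{metric}
g_{\mu\nu}=h_{\mu\nu}+\epsilon\,u_\mu u_\nu,\qquad u=dt+A,\qquad dA=2w\,{\rm vol}_h ,
\end{equation}
where $h$ and $A$ are a metric and a one-form on a two dimensional background. For $\epsilon=-1$ the background is Riemannian, and these are the stationary G\"odel type metrics with constant $g_{00}$. We also allow $\epsilon=1$, with a Lorentzian background. The twist $w$ and the Gaussian curvature $K$ of $h$ are in general functions of two variables. When both are constant, $g$ is locally homogeneous.

G\"urses \cite{gur1} showed that G\"odel type metrics with suitable constant $w$ and $K$ solve topologically massive gravity (TMG) \cite{djt}, and that they reduce the equations of any higher curvature theory to algebraic conditions. He treated spacelike Killing vectors and new massive gravity (NMG) \cite{bht} in \cite{gur2}, again with constant $w$ and $K$; see also \cite{clem,gst}. Chow, Pope and Sezgin \cite{cps} identified the TMG solutions with squashed $AdS_3$.

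The converse question is whether the field equations force $w$ and $K$ to be constant. They do in TMG, as observed by Moutsopoulos and Ritter \cite{mr}. They do not for the Chern-Simons term alone, which has the kink solutions of \cite{gijp,gk}. For fourth order theories there are classifications of homogeneous solutions \cite{bs,bcg}, of solutions with constant scalar invariants \cite{ss}, and of the type D solutions of NMG \cite{aa}. These do not settle the question, because (\ref{metric}) has in general none of those properties.

In this work we answer the question for every theory of the form
\begin{equation}\label{action}
I=\int d^3x\sqrt{-g}\,\bigl(\sigma R-2\Lambda+\alpha R^2+\beta R_{\mu\nu}R^{\mu\nu}\bigr)+\frac1\mu I_{CS}.
\end{equation}
Here $I_{CS}$ is the Chern-Simons term of TMG. We put $\kappa=2/\mu$ and assume only that $\sigma,\alpha,\beta,\kappa$ are not all zero. For $\beta\ne0$, inhomogeneous G\"odel type solutions occur exactly at the ratios
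\begin{equation}\label{ratios}
\frac{\alpha}{\beta}=-\frac12,\quad-\frac13,\quad-\frac{239}{816},\quad-\frac{67}{174},\quad\frac{-98\pm\sqrt7}{252},
\end{equation}
and then only for special values of the other couplings. The complete list is Proposition \ref{main}.

In Section 2 we reduce the field equations to two dimensions and treat $\beta=0$. Section 3 deals with constant twist. In Section 4 we show that a variable twist makes the scalar curvature an algebraic function of $w$. We determine this function in Section 5 from its expansion at $w=\infty$. Section 6 collects the results, and Section 7 treats corrections of arbitrary order.

\section{G\"odel Type Metrics in Quadratic Gravity}

Below $\nabla$ and $\Delta$ refer to $h$, and
\[
\rho=K+w^2,\qquad P=\nabla_iw\nabla^iw,\qquad Q=\Delta w .
\]
In an orthonormal frame whose vector $e_0$ is the Killing vector, the Ricci tensor of (\ref{metric}) is (see \cite{cps})
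\[
R^0{}_0=-2w^2,\qquad R_{ij}=(K+2w^2)h_{ij},\qquad R_{0i}=\pm\epsilon_i{}^j\nabla_jw .
\]
For both signs of $\epsilon$ we get $R=2\rho$ and $R_{\mu\nu}R^{\mu\nu}=2\rho^2+4\rho w^2+6w^4-2P$. With a suitable orientation of the background, the last term of (\ref{action}) reduces to $\kappa\int(Kw+2w^3){\rm vol}_h$ \cite{gijp,mr}. Hence the reduced action is $\int(V-bP){\rm vol}_h$, where $a=4\alpha+2\beta$, $b=2\beta$ and
\[
V=a\rho^2+b(2\rho w^2+3w^4)+\kappa(\rho w+w^3)+2\sigma\rho-2\Lambda .
\]
Regard $V$ as a function of $K$ and $w$, and let
\begin{equation}\label{Phi}
\Phi=V_K=2a\rho+2bw^2+\kappa w+2\sigma .
\end{equation}

Varying $A$ gives the $0i$ field equations, which say that $V_w+2bQ$ is a constant $J$. Varying $h$ gives the $ij$ equations. Their traceless part says that $\nabla_i\nabla_j\Phi+2b\nabla_iw\nabla_jw$ is proportional to $h_{ij}$. Under $\delta h=2fh$ we have $\delta K=-2fK-\Delta f$ and $\delta w=-2fw$, so their trace is $\Delta\Phi=2(V-K\Phi-Jw)$. The $00$ equation can be replaced by the three dimensional trace
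\[
(8\alpha+3\beta)\Delta R=\sigma R-6\Lambda-\alpha R^2-\beta R_{\mu\nu}R^{\mu\nu}.
\]
Writing these out we obtain

\begin{prop}
The metric (\ref{metric}) solves the field equations of (\ref{action}) if and only if, for some constant $J$,
\begin{align}
\nabla_i\nabla_j\Phi&=Mh_{ij}-2b\nabla_iw\nabla_jw,\label{F1}\\
2bQ&=J-\bigl(4(a+b)w+\kappa\bigr)\rho-16bw^3-5\kappa w^2-4\sigma w,\label{F2}\\
(4a-b)\Delta\rho&=T+bP,\label{F3}
\end{align}
where $M=\frac12U+bP$ and
\begin{align*}
\tfrac12U&=-a\rho^2+2a\rho w^2+5bw^4+2\kappa w^3+2\sigma w^2-Jw-2\Lambda,\\
T&=-a\rho^2-b(2\rho w^2+3w^4)+2\sigma\rho-6\Lambda .
\end{align*}
\end{prop}

The trace of (\ref{F1}) is $\Delta\Phi=U$. With $X=\nabla w\cdot\nabla\Phi$ and $Y=\nabla\Phi\cdot\nabla\Phi$, the contraction of (\ref{F1}) with $\nabla\Phi$ is
\begin{equation}\label{dY}
dY=2M\,d\Phi-4bX\,dw .
\end{equation}

If $w$ and $K$ are constant, (\ref{F2}) fixes $J$ and the other equations become $T=U=0$. Factorizing $3U-2T$ we recover the known homogeneous solutions \cite{gur1,gur2,gst}.

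\begin{cor}
For constant $w$ and $K$ the field equations are
\begin{equation}\label{hom}
T=0,\qquad (K+4w^2)(2a\rho+10bw^2+3\kappa w+2\sigma)=0 .
\end{equation}
\end{cor}

We now dispose of $\beta=0$. If also $\alpha=0$, then $\sigma\rho=3\Lambda$ and $J=\kappa\rho+5\kappa w^2+4\sigma w$. So $\rho$ and $w$ are constant unless $\sigma=\Lambda=0$.

If $\alpha\neq0$, scale the action so that $a=1$. Then $2\Delta\rho+\kappa Q=U$ and $4\Delta\rho=T$, so
\[
2\kappa Q=2U-T=-3\rho^2+\cdots,\qquad (4w+\kappa)\rho=J-5\kappa w^2-4\sigma w,
\]
where the dots are at most linear in $\rho$. For constant $w$ the first relation makes $\rho$ constant. Let $dw\ne0$, so that $\rho$ is a rational function of $w$. A prime will always denote $d/dw$.

Suppose $\kappa\ne0$. As $w\to\infty$ the rational functions $\rho,U,Q,\Phi$ satisfy
\[
\rho\sim-\tfrac54\kappa w,\quad U\sim-\kappa w^3,\quad Q\sim-w^3,\quad \Phi'\to-\tfrac32\kappa,\quad\Phi''=O(w^{-3}).
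\]
Then $P\Phi''=U-Q\Phi'\sim-\frac52\kappa w^3$, so $P$ is rational and grows at least like $w^6$. This contradicts (\ref{dY}), which reads $(P\Phi'^2)'=U\Phi'$.

Hence $\kappa=0$ and $\rho=J/(4w)-\sigma$. The double pole of $2U-T$ at $w=0$ forces $J=0$. Then $\rho=-\sigma$, and $T=0$ gives $\sigma^2+2\Lambda=0$. The Lagrangian is now a perfect square, and every metric on which it vanishes is a solution. Restoring the scale we have

\begin{prop}\label{beta0}
Let $\beta=0$. Then $w$ and $K$ are constant, with two exceptions. If $\alpha=\sigma=\Lambda=0$, the solutions are the conformally flat metrics (\ref{metric}), found in \cite{gijp,gk}. If $\kappa=0$ and $\sigma^2+8\alpha\Lambda=0$, the additional solutions are the metrics (\ref{metric}) with $R=-\sigma/(2\alpha)$.
\end{prop}

In Sections 3--5 we take $\beta\ne0$ and divide the action by $2\beta$, so that
\[
b=1,\qquad a=1+2\alpha/\beta .
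\]

\section{G\"odel Type Metrics with Constant Twist}

Let $w$ be constant and $dK\ne0$. The coefficient of $\rho$ in (\ref{F2}) must vanish, so $\kappa=-4(a+1)w$. Eliminating $J$ we get
\[
\tfrac12U=-a\rho^2+2a\rho w^2+(12a+1)w^4-2\sigma w^2-2\Lambda .
\]
Since $2a\Delta\rho=U$ and $(4a-1)\Delta\rho=T$, the relation $(4a-1)U=2aT$ holds identically in $\rho$. Its leading coefficient gives $a(3a-1)=0$.

For $a=0$ the function $\Phi$ is constant, (\ref{F1}) says $U=0$, and only (\ref{F3}) remains. For $a=1/3$ the identity $U=2T$ fixes $\sigma$ and $\Lambda$, and the only remaining equation is
\[
\nabla_i\nabla_jK=\tfrac12(16w^4-K^2)h_{ij}.
\]
It implies that $W=\nabla K\cdot\nabla K$ is a function of $K$ with $dW/dK=16w^4-K^2$, and that $\epsilon^{ij}\nabla_jK$ is a Killing vector. We may then use $K$ as a coordinate.

\begin{prop}\label{consttwist}
Let $b=1$. The solutions with constant $w$ and $dK\ne0$ form two families.

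(i) $a=0$, $\kappa=-4w$, $2\Lambda=w^4-2\sigma w^2$, and $h$ is any metric with
\begin{equation}\label{fam1}
\Delta K=2(w^2-\sigma)(K+4w^2).
\end{equation}

(ii) $a=\frac13$, $\kappa=-\frac{16}3w$, $\sigma=\frac43w^2$, $\Lambda=-\frac43w^4$, and
\begin{equation}\label{fam2}
ds^2=\frac{dK^2}{W}+\epsilon\bigl[(dt+2wK\,dy)^2-W\,dy^2\bigr],\qquad W=c+16w^4K-\tfrac13K^3,
\end{equation}
where $c$ is an arbitrary constant.
\end{prop}

\noindent{\bf Remark 1}. For $\epsilon=-1$ the backgrounds in (ii) are extremal in the sense of Calabi \cite{cal}. Family (i) is much larger. In conformal coordinates (\ref{fam1}) is one fourth order equation for the conformal factor, and the Cauchy-Kovalevskaya theorem solves it for arbitrary analytic data. We can thus arrange $K+4w^2\ne0$ and $dK\wedge d(\nabla K\cdot\nabla K)\ne0$ at a point. Every Killing vector annihilates these two invariants and is therefore parallel to $\partial_t$. Such solutions have only one Killing vector, up to scale.

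\section{G\"odel Type Metrics with Variable Twist}

Let $dw\ne0$. The trace of (\ref{F1}) reads $2a\Delta\rho+(4w+\kappa)Q+4P=U$. Eliminating $\Delta\rho$ with (\ref{F3}) gives
\begin{equation}\label{Peq}
2(9a-2)P=(4a-1)\bigl[U-(4w+\kappa)Q\bigr]-2aT .
\end{equation}
Another combination of the same two equations is $\Delta\Theta=2T-U-2wQ$, where $\Theta=(6a-2)\rho-3w^2-\kappa w$. By (\ref{F2}) this is
\begin{equation}\label{Theta}
\Delta\Theta=S\equiv\kappa w(\rho+w^2)+4\sigma\rho+Jw-8\Lambda .
\end{equation}
Given (\ref{F1}) and (\ref{F2}), it is equivalent to (\ref{F3}).

Give $w$ weight 1, give $\rho$ and $\Phi$ weight 2, and give the constants $\kappa,\sigma,J,\Lambda$ weights $1,2,3,4$. For $a\ne0,\frac29$, equations (\ref{Phi}), (\ref{F2}) and (\ref{Peq}) express $P,Q,U,M$ as weighted homogeneous polynomials in $w,\Phi$ and the constants. Subscripts will denote partial derivatives in $(w,\Phi)$. One has $U_w=-4Q$. When the four constants are set to zero,
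\begin{equation}\label{top}
kP=p_0\Phi^2+p_1\Phi w^2+p_2w^4,\qquad kM=m_0\Phi^2+m_1\Phi w^2+m_2w^4,
\end{equation}
with $k=a(9a-2)$ and
\begin{align*}
p_0&=\tfrac14(1-3a),& p_1&=3(4a-1)(a+1),& p_2&=(3a-1)(21a-5),\\
m_0&=\tfrac34(1-4a),& m_1&=(21a-5)(a+1),& m_2&=(3a-1)(30a-7).
\end{align*}

\begin{prop}
Locally $\rho$ is a function of $w$. On a dense open set $P$ and $Q$ are functions of $w$ too, and
\begin{align}
P\Phi''+Q\Phi'&=U,\label{D1}\\
2P\Phi''+P'\Phi'+2P&=U,\label{D2}\\
P\Theta''+Q\Theta'&=S.\label{D3}
\end{align}
The function $\Phi$ is not constant on any open set.
\end{prop}

\noindent{\it Proof}. Let $a\ne0,\frac29$, and suppose that $w$ and $\Phi$ are coordinates on an open set. Write $M=M_0\Phi^2+M_1(w)\Phi+M_2(w)$. By (\ref{dY}),
\[
Y=\tfrac23M_0\Phi^3+M_1\Phi^2+2M_2\Phi+Y_0(w),\qquad X=-\tfrac14Y_w .
\]
Differentiating $X=\nabla w\cdot\nabla\Phi$ along $\nabla w$ and using (\ref{F1}) we find
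\[
PX_w+XX_\Phi=\tfrac12(XP_w+YP_\Phi)+MP-2P^2 .
\]
This is a polynomial identity in $\Phi$, and $Y_0$ enters only up to degree two. The coefficients of $\Phi^4$ and of $\Phi^3w^2$ have top weight, so they can be computed from (\ref{top}):
\begin{gather*}
p_0(3m_1+10m_0-12p_0)=0,\\
m_1^2-12p_0m_2-\tfrac83m_0p_1-4m_1p_0+8p_0p_1=0 .
\end{gather*}
Explicitly,
\[
(3a-1)(42a^2+18a-7)=0,\qquad 441a^4+1569a^3-638a^2+19a+9=0 .
\]
The quartic equals 8 at $a=\frac13$. The quadratic is primitive and irreducible, and does not divide the quartic because $7\nmid9$. This contradiction shows that $\Phi=\Phi(w)$.

For $a=\frac29$, (\ref{Peq}) is itself a polynomial relation between $\Phi$ and $w$, with top weight part proportional to $p_0\Phi^2+p_1\Phi w^2+p_2w^4$. For $a=0$ we have $\Phi=\Phi(w)$ by (\ref{Phi}).

If $\Phi$ were constant on an open set, (\ref{F1}) would make the rank one tensor $\nabla_iw\nabla_jw$ proportional to $h_{ij}$. So $\Phi'\ne0$ on a dense open set. There $X=P\Phi'$ and $Y=P\Phi'^2$, and (\ref{dY}) gives $P=P(w)$ and (\ref{D2}). Equation (\ref{D1}) is $\Delta\Phi=U$, and it gives $Q=Q(w)$; note that $U$ does not contain $\rho$ when $a=0$. Now $\rho=\rho(w)$ follows from (\ref{Phi}), or from (\ref{F2}) when $a=0$. Finally (\ref{D3}) is (\ref{Theta}). $\Box$

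\begin{prop}\label{alg}
On a dense open set $\rho,P,Q$ are locally algebraic functions of $w$. On every branch at $w=\infty$,
\[
\rho=O(w^2),\qquad Q=O(w^3),\qquad P=O(w^4).
\]
If $a\ne0,\frac29,\frac13$, no branch of $\rho$ has a pole at finite $w$. If $a\ne0,\frac29$ and $\kappa=\sigma=J=\Lambda=0$, then $\rho/w^2$ is constant.
\end{prop}

Here and below the algebraic functions are continued to complex $w$. Equations (\ref{F2}) and (\ref{D1})--(\ref{D3}) persist on every branch, whether or not the spacetime attains those values of $w$.

\medskip
\noindent{\it Proof}. For $a=0$ put $z=w+\kappa/4$. Then (\ref{D2}) is $4zP'+10P=U$, so $P$ is a quartic polynomial plus a multiple of $z^{-5/2}$. The claims follow from (\ref{D1}) and (\ref{F2}).

For $a=\frac29$ we have $p_0p_2\ne0$. So (\ref{Peq}) shows that $\Phi$ is algebraic and that $\Phi/w^2$ has a finite nonzero limit on each branch. Then (\ref{F2}) gives $Q$, and (\ref{D1}) gives $P$, with the stated growth.

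For other $a$ let $Z=\Phi'$. Subtracting twice (\ref{D1}) from (\ref{D2}), and then differentiating the result, we get
\begin{align*}
F&\equiv P_\Phi Z^2+M_wZ+2M=0,\\
G&\equiv P(F_w+ZF_\Phi)+(U-QZ)F_Z=0 .
\end{align*}
The resultant of $F$ and $G$ in $Z$, taken with degrees 2 and 3, vanishes on the solution. It is weighted homogeneous in $w,\Phi$ and the constants. We show that it is not identically zero when the constants vanish. It is then a nonzero polynomial in $(w,\Phi)$ for all values of the constants. This proves algebraicity and also the last claim.

At $(w,\Phi)=(0,1)$ we have
\[
kF=2(p_0Z^2+m_0),\qquad k^2G\equiv\tfrac12p_0(84a^2+16a-9)Z\pmod F .
\]
This settles every $a$ except $\frac13$, $\frac14$ and the roots of $84a^2+16a-9$.

For $a=\frac13$ take $(w,\Phi)=(1,\frac{32}{35})$. Then $F=4(Z+2\Phi)^2$, and $G=256\Phi^2\neq0$ at $Z=-2\Phi$.

For the other values take $(w,\Phi)=(1,0)$, where
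\begin{align*}
kF&=p_1Z^2+4m_2Z+2m_2,\\
k^2G&=2p_2\bigl[p_0Z^3+(p_1+m_1)Z^2+(6m_2+m_1)Z+4m_2\bigr]\\
&\quad+4(m_2-p_2)(1+Z)(p_1Z+2m_2).
\end{align*}
For $a=\frac14$ the polynomial $k^2G$ has degree exactly three, and it equals $59/1024$ at the only root $Z=-\frac12$ of $F$.

The resultant of the last two polynomials lies in $\mathbb Z[\frac12][a]$. If it vanished at a root of the primitive irreducible polynomial $84a^2+16a-9$, it would be divisible by that polynomial. It would then vanish modulo 5 at $a=3$. But for $a=3$ the two polynomials reduce modulo 5 to $2Z^2+Z+3$ and $4Z^3+2Z^2+3Z+3$, which are coprime.

It remains to bound the growth. Suppose that $\Phi\sim cw^\nu$ at infinity with $\nu>2$, or that $\Phi\sim c(w-w_1)^\nu$ with $\nu<0$. If $a\neq\frac13$, then $P\sim p_0\Phi^2/k$, and $P\Phi''$ dominates the other terms of (\ref{D1}). This is impossible. If $a=\frac13$, then at infinity $P\sim4\Phi w^2$, $Q\sim-4\Phi w$ and $U\sim-\frac32\Phi^2$. So (\ref{D1}) gives $4\nu(\nu-2)=-\frac32$, which excludes $\nu>2$. $\Box$

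\section{Expansion at Large Twist}

Fix a branch at infinity. Let $x,\phi,\theta,p,q$ be the limits of $\rho/w^2$, $\Phi/w^2$, $\Theta/w^2$, $P/w^4$, $Q/w^3$. The definitions and (\ref{F2}) give
\[
\phi=2ax+2,\qquad \theta=3\phi-2x-9,\qquad q=-\phi-2x-6 .
\]
The leading terms of (\ref{D1})--(\ref{D3}) give
\begin{equation}\label{lead}
2\phi(p+q)=(\phi-2)(2-x)+10,\qquad(5\phi+1)p=\phi q,\qquad\theta(p+q)=0 .
\end{equation}
If $p=q=0$, then $(x-1)(x+3)=0$. If $p=-q\ne0$, then $\phi=-\frac16$. Otherwise $\theta=0$ and $q=3-4\phi$, and eliminating $p$ gives
\[
(9\phi+2)(9\phi^2+2\phi-3)=0 .
\]
For $p\ne0$ we define $n=-3-1/\phi$, so that $q=(2-n)p$. This proves

\begin{prop}\label{table}
If $dw\ne0$, then $a$ and the leading coefficients are given by a row of the following table, where $s=\pm\sqrt7$.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|ccccccc}
&a&x&\phi&\theta&p&q&n\\\hline
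A&\frac13&-3&0&-3&0&0&\\
B&-5&1&-8&-35&0&0&\\
C&\frac{169}{408}&-\frac{34}{13}&-\frac16&-\frac{111}{26}&\frac{47}{78}&-\frac{47}{78}&3\\
D&\frac{20}{87}&-\frac{29}6&-\frac29&0&\frac{70}9&\frac{35}9&\frac32\\
E&\frac{28+s}{126}&-\frac{14+s}3&-\frac{1+2s}9&0&\frac{16+5s}{18}&\frac{31+8s}9&\frac{2s-10}3
\end{array}
\]
\end{prop}

The values of $a$ are distinct, so all branches belong to the same row. We next show that there are no subleading terms.

\begin{prop}\label{exact}
If $dw\ne0$, then $\kappa=\sigma=J=\Lambda=0$ and $\rho=xw^2$.
\end{prop}

\noindent{\it Proof}. Write the Puiseux expansions as
\[
\rho=xw^2+\sum\xi_jw^{2-j},\quad P=pw^4+\sum\pi_jw^{4-j},\quad Q=qw^3+\sum\chi_jw^{3-j},
\]
with rational $j>0$, and give $\xi_j,\pi_j,\chi_j$ weight $j$. At relative order $w^{-j}$ each equation is linear in the quantities of weight $j$, apart from products of quantities whose weights add up to $j$. Put $e=2-j$ and $H=e[(e-1)p+q]$, and drop the index $j$. The linear parts of (\ref{F2}) and (\ref{D1})--(\ref{D3}) are
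\begin{align}
\chi&=-2(a+1)\xi-\tfrac12(x+5)\kappa-2\sigma+\tfrac12J,\label{L0}\\
\upsilon&=H\psi+2\phi(\pi+\chi),\label{L1}\\
\upsilon&=2e(e+1)p\,\psi+2[(e+4)\phi+1]\pi,\label{L2}\\
\tau&=H[(6a-2)\xi-\kappa]+2\theta(\pi+\chi),\label{L3}
\end{align}
where
\begin{gather*}
\psi=2a\xi+\kappa+2\sigma,\qquad \tau=(x+1)\kappa+4x\sigma+J-8\Lambda,\\
\upsilon=4a(1-x)\xi+4\kappa+4\sigma-2J-4\Lambda .
\end{gather*}
In these formulas only the constant of weight $j$, if there is one, is kept.

\medskip
{\it Rows A and B}. Here $H=0$. Suppose that some constant is nonzero. Let $j\le4$ be the lowest weight of a nonzero quantity, so that (\ref{L0})--(\ref{L3}) hold exactly.

In row A they give $\upsilon=\pi=0$, then $\chi=\kappa-\frac12J-2\Lambda$, and then $2\kappa-6\sigma-J-10\Lambda=0$. At most one constant is present, so it vanishes, and $\xi=\chi=0$.

In row B we have
\[
-16(\pi+\chi)=4\kappa+4\sigma-2J-4\Lambda,\qquad-70(\pi+\chi)=2\kappa+4\sigma+J-8\Lambda .
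\]
Again the constant vanishes, and $\pi+\chi=0$. Then $(8e+31)\pi=0$ with $e\ge-2$, so $\pi=\chi=\xi=0$.

Both conclusions contradict the choice of $j$. Hence all constants vanish, and Proposition \ref{alg} gives $\rho=xw^2$.

\medskip
{\it Rows C, D and E: weights below three}. Now $\phi\ne0$ and $H=e(e+1-n)p$. Equations (\ref{L0}) and (\ref{L1}) determine $\chi$ and $\pi$ from $\xi$ and the constant. For $j=1,2$ the other two equations then become the following, with coefficients rounded to two decimals.
\[
\begin{array}{cc|ccc}
j&\text{Eq.}&C&D&E\ (s=\sqrt7)\\\hline
1&(\ref{L2})&\xi=-0.61\kappa&\xi=-2.67\kappa&\xi=-0.87\kappa\\
1&(\ref{L3})&\xi=-0.72\kappa&\xi=-0.02\kappa&\xi=-0.40\kappa\\\hline
2&(\ref{L2})&\xi=-0.66\sigma&\xi=-0.74\sigma&\xi=0.85\sigma\\
2&(\ref{L3})&\xi=-0.74\sigma&\sigma=0&\sigma=0
\end{array}
\]
Each pair has only the zero solution. The same holds for $s=-\sqrt7$ by conjugation in $\mathbb Q(\sqrt7)$.

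Consider next the linear system without a constant, for any rational $j\ne2$. A nonzero solution has $\xi\ne0$. In row C, (\ref{L1}) and (\ref{L3}) then give $H=\frac{37}5$. This means $(e-1)^2=\frac{3121}{235}$, which has no rational root. In rows D and E, (\ref{L3}) gives $e=n-1$, which is rational only in row D. So the only nonzero solution without a constant occurs in row D at $j=\frac32$.

By induction on $j$, every quantity of weight less than 3 vanishes, except possibly those of weight $\frac32$ in row D. In particular $\kappa=\sigma=0$.

\medskip
{\it The resonance in row D}. Here $\rho=-\frac{29}{18}(\Theta+3w^2)$, and
\[
\Theta=c_1w^{1/2}+c_2w^{-1}+\cdots+c_3w^{-5/2}+\cdots .
\]
We examine the weights 3 and $\frac92$. Neither the omitted terms nor $\Lambda$ can contribute to these. Dropping $\Lambda$ and writing $\hat J=\frac{27}2J$, we have $\Phi=-\frac2{27}(3w^2+10\Theta)$ and
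\begin{align*}
27Q&=105w^3+107w\Theta+\hat J,\\
27P&=210w^4+418w^2\Theta+\tfrac{145}2\Theta^2+\tfrac{14}3\hat Jw,\\
27U&=-140w^4-\tfrac{700}3w^2\Theta-\tfrac{290}9\Theta^2-4\hat Jw .
\end{align*}
At weight 3, (\ref{D3}) and (\ref{D2}) give
\[
315c_2-51c_1^2-2\hat J=0,\qquad4608c_2-1365c_1^2+64\hat J=0 .
\]
Hence $c_2=\frac{111}{544}c_1^2$ and $\hat J=\frac{7221}{1088}c_1^2$. At weight $\frac92$ they give
\[
1575c_3+678c_1c_2-\tfrac{145}8c_1^3-\tfrac23\hat Jc_1=0,\qquad282c_3+155c_1c_2=0 .
\]
The first says $c_3=-0.073\ldots c_1^3$ and the second says $c_3=-0.112\ldots c_1^3$. Therefore $c_1=0$.

\medskip
{\it Rows C, D and E: conclusion}. Every branch now satisfies $\rho=xw^2+O(w^{-1})$. If two branches were different, the differences of their first unequal coefficients would solve the linear system without a constant, at some $j\ge3$. We have excluded this. So $\rho$ has a single branch and is rational. It has no finite pole by Proposition \ref{alg}, hence $\rho=xw^2$.

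Then $\Phi=\phi w^2$ and $\Theta=\theta w^2$, so (\ref{D1}) and (\ref{D3}) give $\phi S=\theta U$. The terms of degree one and zero in $w$ give $(\phi+2\theta)J=(2\phi-\theta)\Lambda=0$. By the table, $J=\Lambda=0$. $\Box$

\medskip
We can now construct the metrics. Row A would give $\Phi=0$, which is not allowed.

In row B we have $K=0$ and $P=Q=U=T=0$. Since $dw$ is null and nonzero, $\epsilon=1$. We may take $h=2\,dv\,dy$ and $w=w(v)$. The only remaining equation is the $vv$ component of (\ref{F1}), namely $8ww_{vv}+7w_v^2=0$. Thus $w$ is a multiple of $v^{8/15}$ after an affine change of $v$.

In rows C, D and E we have $P=pw^4$ with $p>0$. The function $r=1/(\sqrt p\,|w|)$ satisfies $\nabla r\cdot\nabla r=1$ and $\Delta r=n/r$. Hence $h=dr^2-\epsilon r^{2n}dy^2$. Conversely, these $h$ and $w$ give $P=pw^4$, $Q=qw^3$ and $\rho=[1-n(n-1)p]w^2$, and the bracket equals $x$ in each row. So (\ref{F2}) holds, and (\ref{lead}) gives (\ref{D1})--(\ref{D3}). The Hessian of $\Phi(r)$ is diagonal, so (\ref{D1}) and (\ref{D2}) imply (\ref{F1}). This proves

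\begin{prop}\label{vartwist}
Let $\beta\ne0$. Solutions with $dw\ne0$ exist only for $\sigma=\Lambda=\kappa=0$. On a dense open set they are locally
\begin{equation}\label{fam3}
ds^2=dr^2+\epsilon\Bigl[\Bigl(dt+\frac{2r^n}{n\sqrt p}\,dy\Bigr)^2-r^{2n}dy^2\Bigr]
\end{equation}
with $(a,n,p)$ from row C, D or E, or else $a=-5$, $\epsilon=1$ and
\begin{equation}\label{fam4}
ds^2=2\,dv\,dy+\bigl(dt+v^{23/15}dy\bigr)^2 .
\end{equation}
All these metrics are solutions and have nonconstant scalar curvature.
\end{prop}

\section{G\"odel Type Metrics in Massive Gravity Theories}

The set where $dw\ne0$, the set where $w$ is locally constant and $dK\ne0$, and the set where both are locally constant have a dense open union. Since $\alpha/\beta=(a-1)/2$ for $b=1$, Propositions \ref{beta0}, \ref{consttwist} and \ref{vartwist} combine into our main result.

\begin{prop}\label{main}
Let a smooth Lorentzian metric solve the field equations of (\ref{action}) and have a Killing vector of constant nonzero norm. Normalize $\beta=\frac12$ if $\beta\ne0$. Near each point of a dense open set, either $w$ and $K$ are constants satisfying (\ref{hom}), or one of the following holds.
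\begin{enumerate}
\item $\alpha=\beta=\sigma=\Lambda=0$, and the metric is conformally flat.
\item $\beta=\kappa=0$, $\sigma^2+8\alpha\Lambda=0$, and $R=-\sigma/(2\alpha)$.
\item $\alpha/\beta=-\frac12$, with the couplings and metrics of Proposition \ref{consttwist}(i).
\item $\alpha/\beta=-\frac13$, with the couplings and metrics of Proposition \ref{consttwist}(ii).
\item $\sigma=\Lambda=\kappa=0$, and the metric is (\ref{fam3}) with $(\alpha/\beta,n,p)$ equal to
\[
\bigl(-\tfrac{239}{816},3,\tfrac{47}{78}\bigr),\quad
\bigl(-\tfrac{67}{174},\tfrac32,\tfrac{70}9\bigr)\quad\text{or}\quad
\bigl(\tfrac{s-98}{252},\tfrac{2s-10}3,\tfrac{16+5s}{18}\bigr),\quad s=\pm\sqrt7 .
\]
\item $\sigma=\Lambda=\kappa=0$, $\alpha/\beta=-3$, the Killing vector is spacelike, and the metric is (\ref{fam4}).
\end{enumerate}
Conversely, all of these are solutions.
\end{prop}

If the couplings fit none of the six cases, $dw$ and $dK$ vanish on a dense set and hence everywhere. NMG and its extension by the Chern-Simons term, general massive gravity, have $\alpha/\beta=-\frac38$ \cite{bht}. This gives

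\begin{cor}
For all values of the mass parameters and the cosmological constant, every connected solution of new or general massive gravity with a Killing vector of constant nonzero norm is locally homogeneous. Its twist and background curvature are constants satisfying (\ref{hom}).
\end{cor}

\noindent{\bf Remark 2}. This Corollary does not need Proposition \ref{exact}. Variable twist is already excluded because $a=\frac14$ does not occur in Proposition \ref{table}.

\section{Higher Curvature Corrections}

Add to the TMG Lagrangian ($\sigma=1$, $\kappa\ne0$, $\alpha=\beta=0$) a formal series $\sum_{m\ge1}\lambda^mL_m$. Each $L_m$ is an arbitrary scalar polynomial in the curvature and its covariant derivatives. Consider a metric (\ref{metric}) whose $h$ and $A$ are formal series in $\lambda$, and whose leading term is a non-Einstein solution of TMG. By Section 2 the leading values $w_0,\rho_0$ are constants with
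\[
\rho_0=3\Lambda,\qquad3\kappa w_0+2=0,\qquad\rho_0+3w_0^2\ne0 .
\]

Write the correction to the field equations as $\lambda E_{\mu\nu}$. At each order its frame components are polynomials in $w$, $K$ and their covariant derivatives. When $w$ and $K$ are constant, $E_{\mu\nu}$ is a constant combination of $g_{\mu\nu}$ and $u_\mu u_\nu$, by the closed tensor algebra of \cite{gur1,gur2}.

Suppose that $w$ and $\rho$ are constant modulo $\lambda^m$. Then modulo $\lambda^{m+1}$ the tensor $\lambda E_{\mu\nu}$ has constant trace and no $0i$ components. The trace and the $0i$ field equations give
\[
d\rho\equiv0,\qquad d(\kappa\rho+5\kappa w^2+4w)\equiv0\pmod{\lambda^{m+1}} .
\]
Since $10\kappa w_0+4=-\frac83\neq0$, both $w$ and $\rho$ are constant modulo $\lambda^{m+1}$. By induction they are constant to all orders. The field equations then reduce to two algebraic equations,
\[
2\rho-6\Lambda=O(\lambda),\qquad(\rho+3w^2)(3\kappa w+2)=O(\lambda).
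\]
Their Jacobian at $\lambda=0$ is $6\kappa(\rho_0+3w_0^2)\ne0$, so they have exactly one formal solution with the given leading term.

\begin{prop}\label{formal}
For any higher curvature corrections, a non-Einstein TMG solution of the form (\ref{metric}) extends to a formal solution of the same form. In every such extension $w$ and $K$ are constant to all orders, and their series are uniquely determined.
\end{prop}

\section{Conclusion}

We classified the solutions of quadratic gravity with a Chern-Simons term which admit a Killing vector of constant nonzero norm (Proposition \ref{main}). Constancy of the twist and of the background curvature, which is assumed in \cite{gur1,gur2}, follows from the field equations outside an explicit list of theories. New and general massive gravity are not on this list. At the ratios (\ref{ratios}) we found the inhomogeneous G\"odel type solutions, among them a family depending on free functions and four metrics with variable twist. For corrections of TMG of arbitrary order we proved the same rigidity in the sense of formal series (Proposition \ref{formal}). Killing vectors of variable norm, and the exact classification for Lagrangians beyond (\ref{action}), are not covered here.

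\end{document}
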